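\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ini}{\mathsf{ini}}
\newcommand{\tar}{\mathsf{tar}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\rej}{\mathsf{rej}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\exc}{\mathsf{exc}}
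\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\lft}{\mathsf{left}}
\newcommand{\rgt}{\mathsf{right}}
\newcommand{\dev}{\mathsf{dev}}
\newcommand{\leak}{\mathsf{leak}}
\newcommand{\ca}{c_{\mathrm{alph}}}
\newcommand{\ce}{c_{\mathrm{err}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\NP}{\textup{\textbf{NP}}}
\newcommand{\PSPACE}{\textup{\textbf{PSPACE}}}
\newcommand{\prb}[1]{\textup{\textsf{#1}}}

\title{Small Alphabets and Subconstant Error\\ for Reconfiguration Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
\emph{Combinatorial reconfiguration} asks whether one solution of a problem can be
turned into another by small changes. In \prb{Maxmin 2-CSP Reconfiguration}, we move
between two satisfying assignments of a constraint graph one vertex at a time, and
try to keep the fraction of satisfied edges high throughout. Ohsaka (SODA 2024)
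obtained the first explicit factor of \PSPACE-hardness of approximation for this
problem, $0.9942$. Hirahara and Ohsaka (2026) recently lowered it to $\frac12+\eps$
for every constant $\eps>0$. The constant $\frac12$ is optimal, but their reduction
uses an alphabet exponential in a power of $1/\eps$, and it takes polynomial time
only when $\eps$ is constant.

In this paper, we remove both limitations. Our main result is that the $1$
vs.~$\frac12+\eps$ gap version is \PSPACE-hard with \emph{alphabet size polynomial
in $1/\eps$}, even on expanders of degree polynomial in $1/\eps$ and normalized second
eigenvalue at most $\eps$. Moreover, on $N$-vertex graphs with alphabet size
$N^{o(1)}$, the problem is \PSPACE-hard to approximate within a factor of
$\frac12+(\log N)^{-c}$ for every constant $c$. Under quasi-polynomial-time
reductions, the factor becomes $\frac12+2^{-(\log N)^{1-\gamma}}$ for every
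$\gamma\in(0,1)$. The proof runs a space-bounded computation on data encoded by partial
derivatives of a determinant, and does not use the PCP theorem. As an application, we
obtain the same improvements for \prb{Maxmin $q$-CSP Reconfiguration}, with
$2^{1-q}$ in place of $\frac12$. Finally, we show that over an alphabet of size $W$,
the $1$ vs.~$\frac12+\frac1{8W}$ gap version is in \NP. Hence the threshold of
\PSPACE-hardness is $\frac12+W^{-\Theta(1)}$ unless $\NP=\PSPACE$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
A \emph{reconfiguration problem} gives two feasible solutions of a combinatorial
problem and asks whether they are connected by elementary changes that preserve
feasibility. Many such problems are \PSPACE-complete \cite{GKMP09,IDH11}, and a
shortest transformation may be exponentially long. In their \emph{optimization
versions}, intermediate solutions may be infeasible, and a transformation is judged
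by its worst member. The central example is \prb{Maxmin 2-CSP Reconfiguration}. Its
input is a constraint graph with two satisfying assignments $\psi^\ini$ and
$\psi^\tar$. A step changes the value of one vertex, and the objective is the least
fraction of edges satisfied on the way from $\psi^\ini$ to $\psi^\tar$.

Ohsaka \cite{Ohs23} formulated the \emph{Reconfiguration Inapproximability
Hypothesis} (RIH), which amounts to \PSPACE-hardness of some constant gap for this
problem. It was proved from PCPs of proximity by Hirahara and Ohsaka \cite{HO24a} and
by Karthik C.~S. and Manurangsi (see \cite{GKMRW25}). The first explicit factor is
due to Ohsaka \cite{Ohs24}, who adapted Dinur's gap amplification \cite{Din07} to
derive the factor $0.9942$ from RIH, even on constant-degree expanders with an
arbitrarily small normalized second eigenvalue. Gur, Minzer, Weissenberg, and Zheng
\cite{GMWZ26} improved the factor to $0.9+\eps$, and Hirahara and Ohsaka \cite{HO26}
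to $\frac12+\eps$, for every constant $\eps>0$. A $(\frac12-\eps)$-factor
approximation can be computed in polynomial time \cite{GKMRW25}, so the leading
constant is settled.

The error term $\eps$ is much less well understood. The reduction of \cite{HO26}
takes a $k$-wise direct product. It has one variable for each $k$-set of edges, its
alphabet has size $2^{\Theta(k)}$, and its error terms decay polynomially in $k$. Thus
the alphabet is exponential in a power of $1/\eps$, and polynomial running time
requires $\eps$ to be constant. For \prb{Max 2-CSP}, in contrast, parallel repetition
\cite{Raz98} gives error $\eps$ with an alphabet polynomial in $1/\eps$. That tool
does not amplify gaps in reconfiguration \cite{Ohs25}. This leads to the question
studied here:
\begin{center}
\emph{How fast does the threshold of \PSPACE-hardness approach $\frac12$\\
as the alphabet or the instance grows?}
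\end{center}

\subsection{Our Results}
We determine the dependence on the alphabet up to the constant in the exponent, and we
prove hardness of approximation within a factor of $\frac12+o(1)$.
Table~\ref{tab:summary} compares our results with earlier ones. All our reductions are
deterministic and have perfect completeness.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
 & factor / soundness & alphabet size & reference\\
\midrule
\PSPACE-hard & $0.9942$ & constant & \cite{Ohs24}\\
 & $0.9+\eps$ & constant & \cite{GMWZ26}\\
 & $\frac12+\eps$ & exponential in a power of $1/\eps$ & \cite{HO26}\\[1mm]
 & $\frac12+\eps$ & polynomial in $1/\eps$ & Theorem~\ref{thm:main}(a)\\[1mm]
 & $\frac12+(\log N)^{-c}$ & at most $2^{(\log N)^\gamma}$ & Theorem~\ref{thm:main}(b)\\[1mm]
 & $\frac12+2^{-(\log N)^{1-\gamma}}$ & at most $N$ & Theorem~\ref{thm:main}(c)$^\dagger$\\
\midrule
in \NP & $\frac12+\frac1{8W}$ & constant $W$ & Theorem~\ref{thm:NP}\\[1mm]
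in \textbf{P} & $\frac12-\eps$ & & \cite{GKMRW25}\\
\bottomrule
\end{tabular}
\caption{Results on \prb{Maxmin 2-CSP Reconfiguration}. Here $N$ is the number of
vertices, and $\eps$, $c$, $\gamma$ are arbitrary positive constants with $\gamma<1$.
The result marked $\dagger$ uses a quasi-polynomial-time reduction.}
\label{tab:summary}
\end{table}

\begin{theorem}[informal; see Theorem~\ref{thm:main}]
The $1$ vs.~$\frac12+\eps$ gap version of \prb{Maxmin 2-CSP Reconfiguration} is
\PSPACE-hard, even on expanders with normalized second eigenvalue at most $\eps$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item for every constant $\eps$, with alphabet size and degree $(1/\eps)^{O(1)}$;
\item for $\eps=(\log N)^{-c}$, with alphabet size and degree $N^{o(1)}$;
\item for $\eps=2^{-(\log N)^{1-\gamma}}$, under quasi-polynomial-time reductions.
\end{enumerate}
\end{theorem}

Part (a) contains the main theorem of \cite{Ohs24}, including its expansion guarantee,
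and reduces the alphabet of \cite{HO26} exponentially. Part (b) improves the
inapproximability factor of \cite{HO26} under polynomial-time reductions. Hirahara and
Ohsaka also proved hardness within a factor of $2^{1-q}+\eps$ for every arity $q$. As
an application, we strengthen that result in the same three ways
(Corollary~\ref{cor:q}).

We complement part (a) by showing that a polynomial dependence is necessary.

\begin{theorem}[informal; see Theorem~\ref{thm:NP}]
Over an alphabet of constant size $W$, the $1$ vs.~$\frac12+\frac1{8W}$ gap version of
\prb{Maxmin 2-CSP Reconfiguration} is in \NP.
\end{theorem}

So unless $\NP=\PSPACE$, the threshold for alphabet size $W$ is
$\frac12+W^{-\Theta(1)}$. We do not determine the exponent, and we do not know whether
part (c) holds under polynomial-time reductions.

\subsection{Overview of the Reduction}
If the vertices are switched from $\psi^\ini$ to $\psi^\tar$ one at a time, only edges
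between switched and unswitched vertices can be violated. We therefore want a graph in
which every bisection cuts almost half of the edges, together with labels for which
almost every cut edge detects the disagreement. When a label is a list of $k$ symbols
and neighbors compare shared symbols, one expects an eigenvalue of order at least
$1/k$. We need an eigenvalue that is \emph{exponentially} small in the length of a
label. Instead of amplifying a given gap, we reduce directly from a space-bounded
computation, using three ingredients.

The first is a \textbf{determinantal code}. Along a line whose direction is a rank-one
matrix, the determinant and all its partial derivatives have degree at most one. Two
elements of a field of size $Q$ thus describe $Q$ values. From an algebraic-geometry
code we obtain rank-one $m\times m$ matrices that span a space of dimension only
$O_Q(m)$, and whose lines form a graph with normalized eigenvalue $Q^{-\Omega(1)}$.
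On this space the determinant still has $2^{\Omega(m)}$ linearly independent partial
derivatives. With $m=O(\log n)$, this stores $n$ bits in polynomial length.

The second is a \textbf{register machine} whose registers hold codewords. It reads and
writes a stored bit by repeated differentiation. The machine has $O(\log n)$ registers,
but a vertex sees only a constant number of linear combinations of them, restricted to
one line. Every instruction is injective, and two labels suffice to check it in the
following sense: if the old contents are correct, then incorrect new contents are almost
always rejected (Lemma~\ref{lem:rigid}).

The third is a \textbf{continuity argument}, which makes a low-degree test unnecessary.
Initially every vertex describes the initial configuration. Consider the first moment
at which no reachable configuration, together with its immediate neighbors, is described
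by a majority of the vertices. Almost half of the vertices still describe one such
neighborhood. A vertex that describes a nearby configuration can satisfy only about half
of its edges, since no majority is compatible with it. Any other vertex conflicts with
that near-half. Hence the value at this moment is at most about $\frac12$.

For subconstant $\eps$, we use Reed--Solomon codes and a power of the determinant.

\subsection{Additional Related Work}
The closest work is \cite{HO26}, which also follows a majority of the labels along a
reconfiguration sequence; there the majority is supplied by a direct product theorem.
Letting a label carry both an old and a new value goes back to the alphabet squaring
trick \cite{Ohs23,Ohs24}, and the proofs of RIH \cite{HO24a,GKMRW25} likewise keep
several encodings side by side. Unlike those proofs, ours invokes no PCP. A subconstant
error term is known for a different problem, \prb{Minmax Set Cover Reconfiguration}
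\cite{HO24b}. For the tradeoff between alphabet size and soundness of \prb{Max 2-CSP},
see \cite{MZ24}.

Several of our tools come from elsewhere. Computing on encoded data is the method of
fault-tolerant computation \cite{Spi96}, whose relation to PCPs is studied in
\cite{GS95,ABGNV26}. Codes spanned by minors are known as affine Grassmann codes
\cite{BGH10}, and the abundance of partial derivatives of the determinant is familiar
from algebraic complexity \cite{NW97}. Using algebraic curves to keep the span of
products small is an idea of Chudnovsky and Chudnovsky \cite{CC88}. Deriving distance
from expansion is standard for expander codes \cite{SS96}; see \cite{KT26} for other
algebraic expander codes with low-rate local codes. We access linear combinations of
registers in the manner of Hadamard self-correction \cite{BLR93} and subspace encodings
\cite{KMS17}. We also use the three-register recursion of Ben-Or and Cleve \cite{BC92},
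the observation that a deterministic computation may safely be run in both directions
\cite{LP82}, and a sparsification in the style of derandomized squaring \cite{RV05}.

\section{Preliminaries}

\paragraph{Notations.}
Let $[n]=\{1,\dots,n\}$ and $y_+=\max\{y,0\}$. Logarithms are binary. Random elements
of finite sets and lists are uniform unless stated otherwise. For a function $\phi$ on
a finite set, $\|\phi\|=(\E|\phi|^2)^{1/2}$. For a finite field $\F$, we write
$\ip{\cdot,\cdot}$ for the standard bilinear form and $\chi$ for a fixed nontrivial
additive character. Polynomials and their derivatives are formal.

\paragraph{Expander Graphs.}
Graphs may have parallel edges and loops, and a loop adds two to the degree. For a
$\Delta$-regular graph $G$, let $\lambda(G)$ be the norm of its adjacency matrix on the
vectors orthogonal to the all-ones vector. We call $G$ a
\emph{$(\Delta,\lambda)$-expander} if $\lambda(G)\le\lambda$. We write $\mu(U)$ for the
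fraction of vertices in $U$, and $v\sim u$ for the other end of a random edge at $u$.
If $G$ has $N$ vertices and $\rho=\lambda(G)/\Delta$, then its transition matrix is
within $\rho$ of the all-$\frac1N$ matrix in operator norm. Consequently,
\begin{align}
&\Bigl|\E_{u,\,v\sim u}[\phi(u)\phi'(v)]-\E\phi\cdot\E\phi'\Bigr|
   \le\rho\,\|\phi\|\,\|\phi'\|,\label{eq:mix}\\
&\E_u\Bigl|\Pr_{v\sim u}[v\in U]-\mu(U)\Bigr|\le\rho,\label{eq:sample}\\
&\Pr_{v\sim u}[v=v_0]\le\tfrac1N+\rho\quad\text{for all vertices }u,v_0.\label{eq:entry}
\end{align}
Taking powers of explicit constant-degree expanders, which exist on any number of
vertices (see, e.g., \cite[Section~2]{Din07}), gives the following.

\begin{fact}\label{fact:exp}
For every $\rho\in(0,\frac12)$ there is an integer $\Delta_0\le\rho^{-O(1)}$ such that,
for every $n_0\ge1$, a $(\Delta_0,\rho\Delta_0)$-expander on $n_0$ vertices can be
constructed in time $(n_0/\rho)^{O(1)}$.
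\end{fact}

We also need the expansion of lines whose directions avoid hyperplanes.

\begin{lemma}\label{lem:lines}
Let $h\in\F^K$ be drawn from a distribution with $\Pr[\ip{\xi,h}=0]\le\eta$ for all
$\xi\ne0$. Then every $\phi\colon\F^K\to\mathbb R$ satisfies
\[
\E_{x,h}\Bigl[\Bigl(\E_{t\in\F}\phi(x+th)\Bigr)^2\Bigr]\le(\E\phi)^2+\eta\|\phi\|^2 .
\]
\end{lemma}
\begin{proof}
Averaging over $t$ preserves the character $x\mapsto\chi(\ip{\xi,x})$ if $\ip{\xi,h}=0$
and annihilates it otherwise. By Parseval's identity, the left-hand side equals
$\sum_\xi|\widehat\phi(\xi)|^2\Pr[\ip{\xi,h}=0]$.
\end{proof}

\paragraph{Codes.}
The \emph{square} $\cC^{*2}$ of a linear code $\cC\subseteq\F^L$ is the span of the
coordinatewise products of pairs of its words. We call $\cC$ \emph{$\eta$-good} if every
nonzero word of $\cC^{*2}$ has at most $\eta L$ zeros. For example, if $|\F|=Q\ge2m$, the
Reed--Solomon code of length $Q$ and dimension $m$ is $\frac{2m}{Q}$-good, and its square
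has dimension $2m-1$. Over a fixed field we use the Garcia--Stichtenoth tower.

\begin{fact}[\cite{GS96,SAKSD01}]\label{fact:GS}
Fix a power of two $\ell\ge8$. For every $i\ge1$ there is a function field over
$\F_{\ell^2}$ of genus at most $\ell^i$, with a rational place $P_\infty$ and
$L=(\ell-1)\ell^i$ further rational places. For $r<L$, a generator matrix of the code
obtained by evaluating the Riemann--Roch space of $rP_\infty$ at these $L$ places can be
computed in time polynomial in $L$.
\end{fact}

\begin{lemma}\label{lem:AG}
Fix a power of two $\ell\ge8$. For every $m$, a $\frac4{\ell-1}$-good code over
$\F_{\ell^2}$ of dimension $m$ and length at most $\ell^2m$ can be constructed in time
polynomial in $m$.
\end{lemma}
\begin{proof}
Apply Fact~\ref{fact:GS} with the least $i\ge1$ such that $\ell^i\ge m$, and with
$r=2\ell^i<L$. Then $L\le\ell^2m$. By Riemann's inequality the code has dimension greater
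than $\ell^i$; take any $m$-dimensional subcode. A nonzero word of its square is the
evaluation of a nonzero function in the Riemann--Roch space of $4\ell^iP_\infty$, so it has
at most $4\ell^i=\frac{4}{\ell-1}L$ zeros.
\end{proof}

\paragraph{Reconfiguration Problems on Constraint Systems.}
A \emph{$q$-ary constraint graph} $G$ consists of a vertex set $V$, an alphabet $\Sigma$,
and a multiset $E$ of $q$-tuples of vertices, each carrying a constraint
$\pi_e\subseteq\Sigma^q$. We omit ``$q$-ary'' when $q=2$. In that case the
\emph{underlying graph} is obtained by forgetting the order within each pair. For an
assignment $\psi\colon V\to\Sigma$, let $\val_G(\psi)$ be the fraction of satisfied
constraints. A \emph{reconfiguration sequence} is a sequence of assignments in which
consecutive members differ on at most one vertex. Its value is the least value of a member.

\begin{problem}
An instance of \prb{Gap$_{1,s}$ $q$-CSP Reconfiguration} is a $q$-ary constraint graph with
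satisfying assignments $\psi^\ini$ and $\psi^\tar$. It is a \textsc{yes} instance if some
reconfiguration sequence from $\psi^\ini$ to $\psi^\tar$ has value $1$, and a \textsc{no}
instance if all of them have value less than $s$. The task is to tell these cases apart. The
subscript in \prb{CSP$_W$} fixes the alphabet size to $W$.
\end{problem}

For a regular constraint graph, let $\val_G(\psi;u)$ be the probability that a random edge at
$u$ is satisfied. We define the \emph{excess} of $\psi$ by
\[
\exc_G(\psi)=\E_{u}\Bigl[\bigl(\val_G(\psi;u)-\tfrac12\bigr)_+\Bigr],
\qquad\text{so that}\qquad \val_G(\psi)\le\tfrac12+\exc_G(\psi).
\]

\section{\PSPACE-hardness of Approximation for \prb{Maxmin 2-CSP Reconfiguration}}

This section proves the main result.

\begin{theorem}\label{thm:main}
There is a universal constant $\ca$ with the following property. Consider
\prb{Gap$_{1,\frac12+\eps}$ 2-CSP Reconfiguration} on instances with $N$ vertices and alphabet
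size $W$ whose underlying graph is a $(\Delta,\eps\Delta)$-expander.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every constant $\eps\in(0,\frac12)$, it is \PSPACE-hard for some constants
$W,\Delta\le\eps^{-\ca}$.
\item For all constants $c>0$ and $\gamma\in(0,1)$, it is \PSPACE-hard with
$\eps=(\log N)^{-c}$ and $W,\Delta\le2^{(\log N)^\gamma}$.
\item For every constant $\gamma\in(0,1)$, it is \PSPACE-hard under quasi-polynomial-time
reductions with $\eps=2^{-(\log N)^{1-\gamma}}$ and $W,\Delta\le N$.
\end{enumerate}
Moreover, the instances produced have $N\ge1/\eps$, and in the \textsc{no} case every
reconfiguration sequence from $\psi^\ini$ to $\psi^\tar$ contains an assignment of excess less
than $\eps$.
\end{theorem}

By padding, some \PSPACE-complete language $\cL$ is decided by a deterministic one-tape machine
that stays within the cells holding its input. Fix such a language and machine. Given an input,
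let $n$ be the length of the binary encoding of the initial tape. We may assume that $n$ is
sufficiently large. The reduction takes the following \emph{parameters}:
\begin{itemize}
\item an integer $1\le d\le\log n$, which determines
$k=\lceil\log n/\log(d+1)\rceil$ and $m=2k$;
\item a field $\F$ of size $Q$ and characteristic greater than $d$;
\item a number $\eta$ with $\frac{d+1}Q\le\eta\le1$;
\item an $\eta$-good code $\cC\subseteq\F^L$ of dimension $m$, given by a generator matrix. We
put $M=\dim\cC^{*2}$.
\end{itemize}
For part (a), the reader may take $d=1$ throughout.

\begin{lemma}[Main reduction]\label{lem:main}
There is a universal constant $\ce\ge1$ such that, given an input and parameters as above, one
can construct in time $(LQ^{M+d})^{O(1)}$ a $\Delta$-regular constraint graph $G$ with satisfying
assignments $\psi^\ini,\psi^\tar$ and the following properties.
\begin{enumerate}
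\item $G$ has $N=LQ^{\Theta(M)}\ge Q$ vertices, and $\lambda(G)\le2\sqrt\eta\,\Delta$. The
alphabet size $W$ and the degree $\Delta$ depend only on $Q$ and $d$, and are at most $Q^{O(d)}$.
\item If the input is in $\cL$, some reconfiguration sequence from $\psi^\ini$ to $\psi^\tar$ has
value $1$.
\item Otherwise, every such sequence contains an assignment of excess at most
$(2d)^{\ce}\sqrt\eta$.
\end{enumerate}
All implied constants are universal.
\end{lemma}

Sections~\ref{sec:code} and~\ref{sec:machine} construct the code and the machine.
Sections~\ref{sec:verifier} and~\ref{sec:graph} turn them into a constraint graph, and
Section~\ref{sec:sound} proves its soundness. The parameters are chosen in
Section~\ref{sec:together}.

\subsection{Determinantal Codes}\label{sec:code}
After row operations and a permutation of coordinates, the generator matrix of $\cC$ has columns
$g_1,\dots,g_L\in\F^m$ of which the first $m$ are the standard basis. Let
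$\mathcal X\subseteq\F^{m\times m}$ be the span of the matrices $g_jg_j^\top$. The $m^2\times L$
matrix having these as its columns has column space $\mathcal X$ and row space $\cC^{*2}$. Hence
$\dim\mathcal X=M$.

Choose a basis $B_1,\dots,B_M$ of $\mathcal X$ among the $g_jg_j^\top$, with $B_i=g_ig_i^\top$ for
$i\le m$. In particular $M\ge m$. Let $h_j\in\F^M$ be the coordinate vector of $g_jg_j^\top$. The
list of \emph{directions} $D=(h_1,\dots,h_L)$ contains the standard basis of $\F^M$. For
$\xi\ne0$, the word $(\ip{\xi,h_j})_{j}$ is nonzero. It lies in $\cC^{*2}$, because every linear
functional on $\mathcal X$ is a linear combination of matrix entries. Therefore
\begin{equation}\label{eq:bias}
\Pr_{h\in D}[\ip{\xi,h}=0]\le\eta\quad\text{for all }\xi\in\F^M\setminus\{0\}.
\end{equation}
With variables $p=(p_1,\dots,p_M)$ and $X$, define
\begin{align*}
\cP&=\bigl\{f\in\F[p]\bigm|\deg_X f(p+Xh)\le d\text{ for all }h\in D\bigr\},\\
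\Omega(p)&=(d!)^{-m}\det(p_1B_1+\dots+p_MB_M)^d.
\end{align*}
An \emph{address} is a tuple $\nu\in\{0,\dots,d\}^k$; there are at least $n$ addresses. Writing
$\partial_i$ for the derivative with respect to $p_i$, put
\[
\partial^{[\nu]}=\prod_{i\in[k]}\partial_i^{\nu_i}\,\partial_{k+i}^{d-\nu_i}
\qquad\text{and}\qquad\bar\nu=(d-\nu_1,\dots,d-\nu_k).
\]

\begin{lemma}\label{lem:code}
The following hold.
\begin{enumerate}
\item $\cP$ is a vector space that contains $\Omega$ and the constants and is closed under every
$\partial_i$. Its members have degree at most $d$ in each variable.
\item A nonzero $f\in\cP$ vanishes on at most a $2\eta$-fraction of $\F^M$.
\item For addresses $\nu,\nu'$, the polynomial $\partial^{[\bar\nu]}\partial^{[\nu']}\Omega$ is
$1$ if $\nu=\nu'$ and $0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The identity $\det(B+Xgg^\top)=\det B+Xg^\top\operatorname{adj}(B)g$ gives $\Omega\in\cP$.
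Differentiation in $p_i$ commutes with the substitution $p\mapsto p+Xh$ and does not increase the
degree in $X$. The bound on individual degrees holds because $D$ contains the standard basis.

(2) Let $\phi$ be the indicator of the points at which $f$ is nonzero. Since the individual degrees
are less than $Q$, we have $\E\phi>0$. On each line with direction in $D$, the average of $\phi$ is
either $0$ or at least $1-\frac dQ$. Lemma~\ref{lem:lines} and \eqref{eq:bias} give
$(1-\frac dQ)\E\phi\le(\E\phi)^2+\eta\E\phi$. Thus $\E\phi\ge1-\frac dQ-\eta\ge1-2\eta$.

(3) The operator contains $\partial_i$ to the power $d-\nu_i+\nu'_i$ and $\partial_{k+i}$ to the
power $d+\nu_i-\nu'_i$. If $\nu\ne\nu'$, some power exceeds $d$, and the result is zero by (1). If
$\nu=\nu'$, the operator is $\partial_1^d\cdots\partial_m^d$. As $\Omega$ is homogeneous of degree
$md$, the result is $(d!)^m$ times the coefficient of $(p_1\cdots p_m)^d$ in $\Omega$. Setting
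$p_i=0$ for $i>m$ makes the matrix $\operatorname{diag}(p_1,\dots,p_m)$, so this coefficient is
$(d!)^{-m}$.
\end{proof}

Members of $\cP$ have at most $(d+1)^M\le Q^M$ coefficients, and $\Omega$ can be computed by
interpolation in time $Q^{O(M)}$.

\subsection{Register Machines}\label{sec:machine}
Our machine has $K>M$ registers, with contents $f=(f_0,\dots,f_{K-1})\in\cP^K$. Define
\[
\nabla f=(0,\partial_1f_0,\dots,\partial_Mf_0,0,\dots,0)\in\cP^K .
\]

\begin{definition}
An \emph{instruction} is a partial map from $\cP^K$ to itself of one of three kinds:
\begin{description}
\item[Affine:] $f\mapsto Af+\omega$, where $A\in\F^{K\times K}$ is invertible and $\omega\in\cP^K$.
\item[Gradient:] $f\mapsto f+\sigma\nabla f$, where $\sigma=\pm1$.
\item[Test:] $f\mapsto f$, defined only if $f_0$ is the constant polynomial $r$, where $r\in\F$.
\end{description}
A \emph{register machine} is a finite directed multigraph whose nodes are called \emph{states} and
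whose arcs carry instructions. Each state either has at most one outgoing arc, or has outgoing arcs
that are all tests with distinct constants. A \emph{configuration} is a pair $(s,f)$ of a state and
register contents. It steps to $(s',\tau(f))$ if there is an arc from $s$ to $s'$ whose instruction
$\tau$ is defined at $f$.
\end{definition}

Each configuration has at most one successor. Each instruction is injective, and its inverse is an
instruction of the same kind. For a gradient instruction, this is because $f_0$ is left unchanged.

\begin{lemma}\label{lem:machine}
In time $Q^{O(M)}$ one can construct a register machine with $K=\Theta(M)$ registers and a
configuration $(s_\ini,f^\ini)$ such that the following hold.
\begin{enumerate}
\item The numbers of states and arcs depend only on $d$ and are at most $(2d)^{O(1)}$.
\item The matrices of all affine instructions belong to a list $A_1=I,A_2,\dots,A_\kappa$ that is
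closed under inversion, where $\kappa=15$.
\item There are distinct states $s_\acc,s_\rej$ without outgoing arcs. The computation from
$(s_\ini,f^\ini)$ ends in $(s_\acc,0)$ if the input is in $\cL$, and in $(s_\rej,0)$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
The registers are the \emph{accumulator} $f_0$, the \emph{gradient block} $f_1,\dots,f_M$, three
registers $R_1,R_2,R_3$, and a \emph{tape block} of $\Theta(k)$ registers. Besides the identity, the
matrices are
\begin{itemize}
\item the swaps of the accumulator with $R_1$, $R_2$, $R_3$, or the first tape register (four
matrices);
\item the cyclic shifts of either block by one position in either direction (four matrices);
\item the additions of $\pm f_1$ to $R_1$, $R_2$, or $R_3$ (six matrices).
\end{itemize}

\emph{The controller.} Tape registers hold constants from $\{0,\dots,d\}$, which are distinct in
$\F$. To read and overwrite the first tape register, swap it with the accumulator, branch on $d+1$
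tests, add the required constant, and swap back. This restores whatever the accumulator held. Shifts
of the tape block move the head. Pack $\lfloor\log(d+1)\rfloor$ bits into each tape register, and
keep the scanned value and the position within it in the state. In this way we can simulate any fixed
deterministic Turing machine that uses $O(\log n)=O(k\lfloor\log(d+1)\rfloor)$ bits of work tape, with
$(2d)^{O(1)}$ states and arcs. We encode its blank symbol by zeros and call this Turing machine the
\emph{controller}. Between its steps, the controller may issue instructions from a fixed finite menu,
and branch on the outcomes of tests. Its tape initially holds $n$, $k$, and $d$ in binary.

\emph{One derivative.} Suppose that the accumulator and the gradient block are zero, and let
$R\ne R'$ be two of $R_1,R_2,R_3$. For $i\in[m]$ and $\sigma=\pm1$, the controller performs
$R\gets R+\sigma\partial_iR'$ as follows. Swap $R'$ into the accumulator and apply
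$f\mapsto f+\nabla f$. Shift the gradient block $i-1$ times, so that $f_1$ holds the $i$th derivative,
and add $\sigma f_1$ to $R$. Undo the shifts, apply $f\mapsto f-\nabla f$, and swap back. The counting is
done on the work tape. No register other than $R$ and the tape is altered in the end.

\emph{Many derivatives.} Let $\delta=\delta_1\delta_2$ be a product of derivatives, split into two
nearly equal halves, and let $R''$ be the third of $R_1,R_2,R_3$. Following \cite{BC92}, perform
recursively
\[
R''\gets R''+\delta_2R',\qquad R\gets R+\sigma\delta_1R'',\qquad
R''\gets R''-\delta_2R',\qquad R\gets R-\sigma\delta_1R''.
\]
Whatever $R''$ holds, the net effect is $R\gets R+\sigma\delta R'$. The operator $\partial^{[\nu]}$ has
$kd=O(\log^2n)$ factors. So the recursion stack takes $O(\log^2(2kd))=O(\log n)$ bits, as does the
address $\nu$ itself.

\emph{Memory.} Bits $(y_\nu)_\nu$ are represented by $R_1=\sum_\nu y_\nu\partial^{[\nu]}\Omega$, with
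$R_2$, $R_3$, the accumulator, and the gradient block all zero. To read $y_\nu$, perform
$R_2\gets R_2+\partial^{[\bar\nu]}R_1$. By Lemma~\ref{lem:code}(3), $R_2$ is now the constant $y_\nu$.
Swap it into the accumulator, branch on the tests for $0$ and $1$, and subtract the constant found. To
flip $y_\nu$ after reading it, add $\Omega$ to $R_2$ by an affine instruction, perform
$R_1\gets R_1\pm\partial^{[\nu]}R_2$ with the appropriate sign, and subtract $\Omega$ from $R_2$.

Let $f^\ini$ represent the $n$-bit initial tape in the first $n$ addresses and zeros in the others,
together with the controller's initial tape. The controller simulates the machine for $\cL$, storing only
its state and head position. It then remembers the answer, sets all memory bits to zero, blanks its own
tape, and enters $s_\acc$ or $s_\rej$. Its program does not depend on the input or the parameters.
\end{proof}

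\subsection{PCP View of the Reduction}\label{sec:verifier}
We now describe a two-query verifier for the machine of Lemma~\ref{lem:machine}.

\paragraph{Vertices and Views.}
Coordinates of $\F^K$ are numbered from $0$. A \emph{vertex} is a triple $u=(x,\hat h,Y)$, where
\begin{itemize}
\item $x\in\F^M$;
\item $\hat h\in\F^K$ consists of an entry $h$ of $D$ in coordinates $1,\dots,M$ and arbitrary field
elements elsewhere (repeated entries of $D$ give different vertices);
\item $Y\in\F^{K\times(\kappa+3)}$ has first column $(1,0,\dots,0)^\top$, and its other columns form an
arbitrary matrix $Y^-$.
\end{itemize}
The set $V$ of vertices has size $N=LQ^{(\kappa+3)K}$. For a random vertex,
\begin{equation}\label{eq:bias2}
\Pr[\ip{\xi,\hat h}=0]\le\eta\quad\text{for all }\xi\in\F^K\setminus\{0\}.
\end{equation}
Indeed, if $\xi$ is supported on coordinates $1,\dots,M$, this is \eqref{eq:bias}. Otherwise the
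probability is $\frac1Q$.

A \emph{view} $a$ is a vector of $\kappa+3$ polynomials in $\F[X]$ of degree at most $d$. Its first entry
is denoted by $a_\circ$, and the derivative of that entry by $\dot a_\circ$. The \emph{true view} of
$f\in\cP^K$ at $u$ is
\[
f[u]=Y^\top f(x+Xh).
\]
It is linear in $f$, and its first entry is $f_0(x+Xh)$.

\paragraph{The Verifier's Queries.}
A \emph{probe} is a triple $(t,C,\beta)$ with $t,\beta\in\F$ and $C\in\F^{(\kappa+3)\times(\kappa+1)}$,
such that the matrix $C^-$ obtained by deleting the first row of $C$ has rank $\kappa+1$. The columns of
$C$ are $c_0,\dots,c_\kappa$. Let $P=Q^{O(1)}$ be the number of probes. A \emph{port} is a pair of a vertex
and a probe. It determines a point $p=x+th$ and vectors $z_i=Yc_i\in\F^K$ for $0\le i\le\kappa$.

A \emph{hub} is an element of $\F^M\times(\F^K)^{\kappa+1}$. We map ports to hubs in two ways:
\begin{align*}
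\lft(u;t,C,\beta)&=(p;\ z_0+\beta\hat h,\ A_1^\top z_1,\ \dots,\ A_\kappa^\top z_\kappa),\\
\rgt(u;t,C,\beta)&=(p;\ z_0,\ z_1,\ \dots,\ z_\kappa).
\end{align*}
Fix $\hat h$ and the probe, and let $x$ and $Y^-$ be random. Since $C^-$ has full column rank,
$(p,z_0,\dots,z_\kappa)$ is uniform. Hence, for a random port,
\begin{equation}\label{eq:indep}
p,\ z_0,\ \dots,\ z_\kappa,\ \hat h,\ \beta\ \text{ are uniform and mutually independent.}
\end{equation}
In particular, both maps send a random port to a uniform hub, so all their fibers have the same size.

The verifier draws a random port $(u;t,C,\beta)$ and computes its image $w$ under $\lft$. It then draws a
random port $(v;t',C',\beta')$ from $\rgt^{-1}(w)$, and queries $u$ and $v$. Each of the two ports is
uniformly distributed. Below, $p$, $z_i$, and $\hat h$ refer to the first port.

For a view $a$ supplied by $u$ and a view $a'$ supplied by $v$, define the \emph{readings}
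$a\ip i=\ip{a(t),c_i}$ and $a'\ip i=\ip{a'(t'),c'_i}$. For true views, they are
\begin{equation}\label{eq:read}
\begin{aligned}
f[u]\ip i&=\ip{f(p),z_i} &&(0\le i\le\kappa),\\
f[v]\ip i&=\ip{A_if(p),z_i} &&(1\le i\le\kappa),\\
f[v]\ip 0&=\ip{f(p),z_0+\beta\hat h}.
\end{aligned}
\end{equation}

\paragraph{Proof Format and Verifier's Test.}
Let $a,b$ be views supplied by $u$, and $a',b'$ views supplied by $v$. The condition $\Eq(a,a')$ is
$a\ip1=a'\ip1$. For an instruction $\tau$, the condition $\Step_\tau(a,a';b,b')$ treats $a,a'$ as the old
views and $b,b'$ as the new ones. It requires $\Eq(a,a')$, $\Eq(b,b')$, and
\begin{enumerate}[label=(S\arabic*)]
\item if $\tau(f)=A_if+\omega$: \quad $b\ip i=a'\ip i+\ip{\omega(p),z_i}$;
\item if $\tau(f)=f+\sigma\nabla f$: \quad $(b'-a')\ip0-(b-a)\ip0=\sigma\beta\,\dot a_\circ(t)$;
\item if $\tau$ is the test for $r$: \quad $a_\circ(t)=r$ and $b=a$.
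\end{enumerate}

For each arc of the machine, introduce a reversed arc that carries the inverse instruction. The original
and reversed arcs are called \emph{moves}. We use the same letter for a move and its instruction, and write
$\bar\tau$ for the move opposite to $\tau$. A \emph{tag} is a state or a move. Let $T\le(2d)^{O(1)}$ be the
number of tags.

The alphabet $\Sigma$ consists of all triples $(\theta,a,b)$ of a tag, a \emph{main view}, and an
\emph{auxiliary view}. Its size is $W=TQ^{2(\kappa+3)(d+1)}=Q^{O(d)}$. Given $\psi\colon V\to\Sigma$, the
verifier reads $\psi(u)=(\theta,a,b)$ and $\psi(v)=(\theta',a',b')$ and decides as follows.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\textbf{Verifier's test.}
\begin{enumerate}[label=(V\arabic*)]
\item If $\theta=\theta'$, or if one tag is a move and the other is the state that this move leaves, accept
if and only if $\Eq(a,a')$ holds.
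\item If $\theta$ is a move $\tau$ and $\theta'=\bar\tau$, accept if and only if both
$\Step_\tau(a,b';b,a')$ and $\Step_{\bar\tau}(b,a';a,b')$ hold.
\item In all other cases, reject.
\end{enumerate}
\end{minipage}}
\end{center}

For a configuration $(s,f)$, let $\psi_{s,f}(u)=(s,f[u],0)$. Set $\psi^\ini=\psi_{s_\ini,f^\ini}$ and
$\psi^\tar=\psi_{s_\acc,0}$. We begin with completeness.

\begin{lemma}\label{lem:complete}
For every $f\in\cP^K$, the condition $\Eq(f[u],f[v])$ always holds, and so does
$\Step_\tau(f[u],f[v];f'[u],f'[v])$ whenever $f'=\tau(f)$. The verifier always accepts $\psi^\ini$ and
$\psi^\tar$. If the input is in $\cL$, they are joined by a reconfiguration sequence all of whose members
are always accepted.
\end{lemma}
\begin{proof}
The condition $\Eq$ and (S1) follow from \eqref{eq:read} and $A_1=I$, and (S3) is immediate. By
\eqref{eq:read}, the left-hand side of (S2) is
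$\sigma\beta\ip{\nabla f(p),\hat h}$. By the chain rule, $\ip{\nabla f(p),\hat h}$ is the derivative of
$f_0(x+Xh)$ at $X=t$, which gives (S2). Every $\psi_{s,f}$ is accepted by (V1).

It remains to connect $\psi_{s,f}$ to $\psi_{s',f'}$ when $(s,f)$ steps to $(s',f')$ along an arc $\tau$.
Make three passes over $V$, changing one vertex at a time:
\[
(s,f[u],0)\ \longrightarrow\ (\tau,f[u],f'[u])\ \longrightarrow\ (\bar\tau,f'[u],f[u])
\ \longrightarrow\ (s',f'[u],0).
\]
During the first and third passes, and for equal tags during the second, (V1) compares true views of the
same register contents. For unequal tags during the second pass, (V2) checks the steps $f'=\tau(f)$ and
$f=\bar\tau(f')$ on true views. So the verifier always accepts.
\end{proof}

\paragraph{Rigidity of a Step.}
A \emph{table} is an arbitrary function from $V$ to views. We first observe that a reading rarely misses an
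error.

\begin{claim}\label{clm:miss}
For every table $e$ and every $0\le i\le\kappa$, we have
$\Pr\bigl[e(u)\ne0\text{ and }e(u)\ip i=0\bigr]\le\eta$. The same holds for $v$.
\end{claim}
\begin{proof}
In either port, the probe is independent of the vertex. A nonzero view evaluates to the zero vector at $t$
with probability at most $\frac dQ$. The column $c_i$ is independent of $t$ and uniform on
$\F\times(\F^{\kappa+2}\setminus\{0\})$. It is orthogonal to a fixed nonzero vector with probability
$\frac1Q$ if the first entry of that vector is nonzero, and with probability
$\frac{Q^{\kappa+1}-1}{Q^{\kappa+2}-1}\le\frac1Q$ otherwise. The total is at most $\frac{d+1}Q\le\eta$.
\end{proof}

Since $\Eq$ is linear and holds for true views, the claim implies that for all tables $a,a'$ and all
$f\in\cP^K$,
\begin{equation}\label{eq:eq}
\begin{aligned}
&\Pr\bigl[\Eq(a(u),a'(v)),\ a(u)=f[u],\ a'(v)\ne f[v]\bigr]\le\eta,\\
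&\Pr\bigl[\Eq(a(u),a'(v)),\ a(u)\ne f[u],\ a'(v)=f[v]\bigr]\le\eta.
\end{aligned}
\end{equation}
The next lemma is the analogous statement for $\Step_\tau$. It assumes no structure of the tables.

\begin{lemma}[Rigidity]\label{lem:rigid}
Fix a move $\tau$, contents $f\in\cP^K$, and tables $a,a',b,b'$. The probability that the following three
events occur together is at most $6\sqrt\eta$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Step_\tau(a(u),a'(v);b(u),b'(v))$ holds;
\item $a(u)=f[u]$ or $a'(v)=f[v]$;
\item $\tau(f)$ is undefined, or $b(u)\ne\tau(f)[u]$, or $b'(v)\ne\tau(f)[v]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:eq}, the outcomes in which exactly one of the equalities in (ii) holds contribute at most
$2\eta$. We bound the probability of the event $\mathcal E$ that (i), (iii), and both equalities hold.

If $\tau(f)$ is undefined, then $\tau$ is the test for some $r$, and $f_0-r$ is a nonzero member of $\cP$.
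On $\mathcal E$, condition (S3) says $f_0(p)=r$. So $\Pr[\mathcal E]\le2\eta$ by Lemma~\ref{lem:code}(2).

From now on $\tau(f)$ is defined. Consider the error tables $e(u)=b(u)-\tau(f)[u]$ and
$e'(v)=b'(v)-\tau(f)[v]$. On $\mathcal E$, at least one of $e(u)$ and $e'(v)$ is nonzero.

\begin{description}
\item[(Case 1)] \emph{$\tau$ is a test.} On $\mathcal E$, condition (S3) gives $e(u)=0$. Applying
\eqref{eq:eq} to $b,b'$ gives $\Pr[\mathcal E]\le\eta$.

\item[(Case 2)] \emph{$\tau$ is affine, with matrix $A_i$.} True views satisfy (S1), so $e(u)\ip i=0$ on
$\mathcal E$. By Claim~\ref{clm:miss}, the outcomes with $e(u)\ne0$ contribute at most $\eta$. By
\eqref{eq:eq}, so do the outcomes with $e(u)=0$. Thus $\Pr[\mathcal E]\le2\eta$.

\item[(Case 3)] \emph{$\tau$ is a gradient instruction.} True views satisfy (S2), so
$e(u)\ip0=e'(v)\ip0$ on $\mathcal E$. By Claim~\ref{clm:miss}, the outcomes in which this common value is
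zero contribute at most $2\eta$. By Claim~\ref{clm:grad} below, the other outcomes contribute at most
$\sqrt{2\eta}$.
\end{description}
In every case the total is at most $4\eta+\sqrt{2\eta}\le6\sqrt\eta$.
\end{proof}

\begin{claim}\label{clm:grad}
For all tables $e,e'$, we have $\Pr\bigl[e(u)\ip0=e'(v)\ip0\ne0\bigr]\le\sqrt{2\eta}$.
\end{claim}
\begin{proof}
Condition on $p,z_1,\dots,z_\kappa$. For $y\in\F^K$, let
$w_y=(p;y,A_1^\top z_1,\dots,A_\kappa^\top z_\kappa)$. For $\alpha\in\F$, let $\phi_\alpha(y)$ be the
fraction of the ports $(v;t',C',\beta')$ in $\rgt^{-1}(w_y)$ for which $e'(v)\ip0=\alpha$. Thus
$\sum_\alpha\phi_\alpha=1$.

Multiplying the column $c'_0$ by a nonzero scalar $s$ is a bijection from $\rgt^{-1}(w_y)$ to
$\rgt^{-1}(w_{sy})$. It leaves the vertex unchanged and multiplies the reading by $s$. So
$\phi_{s\alpha}(sy)=\phi_\alpha(y)$. It follows that $\E\phi_\alpha$ is the same for all $\alpha\ne0$, and
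hence at most $\frac1{Q-1}$.

The triple $(u,t,C)$ determines $e(u)\ip0$, $z_0$, $\hat h$, and the values we conditioned on, while $\beta$
is independent of it. Given this triple, $e'(v)\ip0$ equals $\alpha$ with probability
$\E_\beta\phi_\alpha(z_0+\beta\hat h)$. By \eqref{eq:indep}, $z_0$ and $\hat h$ remain uniform and
independent under our conditioning. The conditional probability of the event is therefore at most
\begin{align*}
\E_{z_0,\hat h}\Bigl[\max_{\alpha\ne0}\E_\beta\phi_\alpha(z_0+\beta\hat h)\Bigr]
&\le\Bigl(\sum_{\alpha\ne0}\E_{z_0,\hat h}\Bigl[\bigl(\E_\beta\phi_\alpha(z_0+\beta\hat h)\bigr)^2\Bigr]\Bigr)^{1/2}\\
&\le\Bigl(\sum_{\alpha\ne0}\bigl((\E\phi_\alpha)^2+\eta\|\phi_\alpha\|^2\bigr)\Bigr)^{1/2}
\le\Bigl(\frac1{Q-1}+\eta\Bigr)^{1/2}.
\end{align*}
The second inequality uses Lemma~\ref{lem:lines} and \eqref{eq:bias2}. Finally,
$\frac1{Q-1}\le\frac2Q\le\eta$.
\end{proof}

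\paragraph{The Configuration Graph.}
Define an undirected graph $H$, used only in the analysis. Its \emph{nodes} are all pairs $(\theta,f)$ of a
tag and register contents. For each move $\tau$ leaving a state $s$ and each $f$, join $(\tau,f)$ to $(s,f)$,
and also to $(\bar\tau,\tau(f))$ if $\tau(f)$ is defined. Let $H[g]$ consist of the node $g$ and its neighbors.
The members of $H[g]$ have distinct tags, so $|H[g]|\le T$.

Given an assignment $\psi$ and a node $g=(\theta,f)$, put
\[
U_g=\{u\in V\mid\psi(u)\text{ has tag }\theta\text{ and main view }f[u]\},
\qquad U_g^+=\bigcup_{g'\in H[g]}U_{g'} .
\]
The sets $U_g$ need not be disjoint, and they need not cover $V$.

\begin{lemma}\label{lem:leak}
For every assignment $\psi$ and every node $g$,
\[
\Pr[\text{the verifier accepts},\ u\in U_g,\ v\notin U_g^+]\le7\sqrt\eta .
\]
The same holds with $u$ and $v$ interchanged.
\end{lemma}
\begin{proof}
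Let $g=(\theta,f)$. Call the queried vertex in $U_g$ \emph{inner} and the other one \emph{outer}.

Suppose the verifier accepts by (V1), and let $\theta'$ be the tag of the outer vertex. Then
$(\theta',f)\in H[g]$, so the outer main view is not the true view of $f$. The inner main view is. By
\eqref{eq:eq}, this has probability at most $\eta$.

Suppose the verifier accepts by (V2). Then $\theta$ is a move $\tau$, and the outer tag is $\bar\tau$. Whether
the inner vertex is $u$ or $v$, one of the two checks is $\Step_\tau$ with the inner main view as an old view
and the outer main view as a new view. So (i) and (ii) of Lemma~\ref{lem:rigid} hold for the corresponding
tables of main and auxiliary views. So does (iii), since otherwise the outer vertex would lie in
$U_{(\bar\tau,\tau(f))}\subseteq U_g^+$. This has probability at most $6\sqrt\eta$.
\end{proof}

\subsection{Sparse Expanding Constraint Graphs}\label{sec:graph}
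The verifier pairs each port in $\lft^{-1}(w)$ with every port in $\rgt^{-1}(w)$, which would give a large
degree. We replace these complete bipartite graphs by expanders.

Let $\rho=1/(4WPQ)$, and take $\Delta_0$ from Fact~\ref{fact:exp}. For each hub $w$, number the ports in
$\lft^{-1}(w)$ and those in $\rgt^{-1}(w)$ by the vertices of one $(\Delta_0,\rho\Delta_0)$-expander. For each
$i$ and $j$, pair the $i$th port of the first set with the $j$th port of the second, as many times as the
$(i,j)$ entry of the adjacency matrix indicates. Each pair gives an edge $(u,v)$ between the vertices of its two
ports. The constraint on this edge is the verifier's test for these ports. This defines the constraint graph $G$
on $V$ with alphabet $\Sigma$.

Every vertex has $P$ ports, and every port is used $\Delta_0$ times on each side. Hence $G$ is regular of degree
$\Delta=2P\Delta_0=Q^{O(d)}$.

\begin{lemma}\label{lem:leakG}
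For every assignment $\psi$ and every node $g$,
\[
\Pr_{u,\ v\sim u}[\text{the edge is satisfied},\ u\in U_g,\ v\notin U_g^+]\le8\sqrt\eta .
\]
\end{lemma}
\begin{proof}
The \emph{type} of a port consists of its probe, the label of its vertex, and two bits recording whether the vertex
lies in $U_g$ and in $U_g^+$. There are $4WP$ types. Once the hub is fixed, both events in Lemma~\ref{lem:leak} are
determined by the types of the two ports; note that the hub determines the term $\ip{\omega(p),z_i}$ in (S1).

Let $\mu_i$ and $\mu'_i$ be the frequencies of type $i$ on the two sides of the hub. By \eqref{eq:mix}, replacing
independent ports by an expander edge changes the probability of either event by at most
\[
\rho\sum_{i,j}\sqrt{\mu_i\mu'_j}\le4WP\rho=\tfrac1Q\le\sqrt\eta .
\]
Average over the hubs, and then over the two directions in which an edge can be traversed.
\end{proof}

\begin{lemma}\label{lem:expand}
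It holds that $\lambda(G)\le2\sqrt\eta\,\Delta$.
\end{lemma}
\begin{proof}
For a function $\Phi$ on hubs, let $(S\Phi)(v)$ be the average of $\Phi(\rgt(v;t,C,\beta))$ over all probes. We first
show that
\begin{equation}\label{eq:S}
\|S\Phi\|^2\le\eta\|\Phi\|^2\quad\text{whenever }\E\Phi=0 .
\end{equation}
Write a hub as $(p,Z)$ with $Z\in\F^{K\times(\kappa+1)}$, so that $\rgt(v;t,C,\beta)=(x+th,YC)$. The characters of the
space of hubs are $\chi_{\xi,\Xi}(p,Z)=\chi(\ip{\xi,p}+\operatorname{tr}(Z\Xi))$, where $\xi\in\F^M$ and
$\Xi\in\F^{(\kappa+1)\times K}$. Let $\Gamma$ be the Gram matrix of the functions $S\chi_{\xi,\Xi}$ with
$(\xi,\Xi)\ne(0,0)$. Expand an entry of $\Gamma$ using two independent probes, with matrices $C$ and $\tilde C$.
Averaging over $x$ shows that the entry vanishes unless $\xi=\xi'$. Averaging over $Y^-$ and the two values of $t$ then
gives
\[
|\Gamma_{(\xi,\Xi),(\xi,\Xi')}|\le\Pr_h[\ip{\xi,h}=0]\cdot\Pr[C^-\Xi=\tilde C^-\Xi'] .
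\]
As $\tilde C^-$ is injective, at most one $\Xi'$ solves $C^-\Xi=\tilde C^-\Xi'$. The absolute values in row $(\xi,\Xi)$
therefore sum to at most
\[
\Pr_h[\ip{\xi,h}=0]\cdot\Pr\bigl[\text{all columns of }C^-\Xi\text{ lie in the column space of }\tilde C^-\bigr].
\]
If $\xi\ne0$, the first factor is at most $\eta$ by \eqref{eq:bias}. If $\Xi\ne0$, then $C^-\Xi\ne0$, and the column space
of $\tilde C^-$ is an independent uniform hyperplane of $\F^{\kappa+2}$. So the second factor is at most
$\frac1Q\le\eta$. The norm of a Hermitian matrix is at most its largest absolute row sum, which proves \eqref{eq:S}.

Now let $\phi\colon V\to\mathbb R$ satisfy $\E\phi=0$ and $\|\phi\|=1$, and regard it also as a function on ports. Let
$\Phi_l(w)$ and $\Phi_r(w)$ be its averages over $\lft^{-1}(w)$ and $\rgt^{-1}(w)$. Then $\|\Phi_l\|\le1$ and
$\E\Phi_r=0$. By \eqref{eq:S},
\[
\|\Phi_r\|^2=\E_v[\phi(v)\,(S\Phi_r)(v)]\le\sqrt\eta\,\|\Phi_r\| ,
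\]
so $\|\Phi_r\|\le\sqrt\eta$. Apply \eqref{eq:mix} at each hub, and the Cauchy--Schwarz inequality over the hubs:
\[
\Bigl|\E_{(u,v)\in E}[\phi(u)\phi(v)]\Bigr|\le\bigl|\E_w[\Phi_l(w)\Phi_r(w)]\bigr|+\rho\le\sqrt\eta+\rho\le2\sqrt\eta .
\]
The adjacency matrix of $G$ is symmetric, so the lemma follows.
\end{proof}

\subsection{Soundness}\label{sec:sound}

\begin{lemma}\label{lem:sound}
If the input is not in $\cL$, then every reconfiguration sequence from $\psi^\ini$ to $\psi^\tar$ contains an assignment
$\psi$ with $\exc_G(\psi)\le19T^2\sqrt\eta$.
\end{lemma}
\begin{proof}
Let $\mathcal R$ be the connected component of $(s_\ini,f^\ini)$ in $H$. Any configuration in $\mathcal R$ is reached from
the initial one by forward and backward steps of the machine. Since successors are unique, both kinds of step preserve the
property that the computation ends in $(s_\rej,0)$. Hence no node of $\mathcal R$ has the tag $s_\acc$.

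Call an assignment \emph{anchored} if $\mu(U_g^+)>\frac12$ for some $g\in\mathcal R$. The assignment $\psi^\ini$ is anchored.
The assignment $\psi^\tar$ is not, because its sets $U_g^+$ with $g\in\mathcal R$ are all empty. Let $\psi$ be the first
member of the sequence that is not anchored, and let $g_0\in\mathcal R$ witness that its predecessor is anchored. Only one
vertex has changed, so the sets defined by $\psi$ satisfy
\begin{equation}\label{eq:critical}
\mu(U_{g_0}^+)\ge\tfrac12-\tfrac1N\qquad\text{and}\qquad\mu(U_g^+)\le\tfrac12\ \text{ for all }g\in\mathcal R .
\end{equation}

Let $\mathcal B=\bigcup_{g\in H[g_0]}H[g]$. Then $\mathcal B\subseteq\mathcal R$ and $|\mathcal B|\le T^2$. For
$g\in\mathcal B$ and $u\in V$, define
\begin{align*}
\dev_g(u)&=\Bigl|\Pr_{v\sim u}[v\in U_g^+]-\mu(U_g^+)\Bigr|,\\
\leak_g(u)&=\Pr_{v\sim u}\bigl[\text{the edge is satisfied, one end is in }U_g,\text{ and the other is not in }U_g^+\bigr].
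\end{align*}
By \eqref{eq:sample} and Lemma~\ref{lem:expand}, $\E\dev_g\le2\sqrt\eta$. By Lemma~\ref{lem:leakG} and the symmetry of a
random edge, $\E\leak_g\le16\sqrt\eta$. We claim that every vertex $u$ satisfies
\begin{equation}\label{eq:local}
\val_G(\psi;u)\le\frac12+\frac1N+\sum_{g\in\mathcal B}\bigl(\dev_g(u)+\leak_g(u)\bigr).
\end{equation}
\begin{description}
\item[(Case 1)] \emph{$u\in U_g$ for some $g\in\mathcal B$.} By \eqref{eq:critical}, the fraction of edges at $u$ that end in
$U_g^+$ is at most $\frac12+\dev_g(u)$. All other satisfied edges at $u$ are counted by $\leak_g(u)$.

\item[(Case 2)] \emph{$u\notin U_g$ for all $g\in\mathcal B$.} Then $u\notin U_g^+$ for every $g\in H[g_0]$. A satisfied edge
from $u$ into $U_{g_0}^+=\bigcup_{g\in H[g_0]}U_g$ is therefore counted by $\leak_g(u)$ for some $g\in H[g_0]$. By
\eqref{eq:critical}, the fraction of edges at $u$ that end outside $U_{g_0}^+$ is at most $\frac12+\frac1N+\dev_{g_0}(u)$.
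\end{description}
This proves \eqref{eq:local}. Averaging over $u$ and using $\frac1N\le\frac1Q\le\sqrt\eta$, we obtain
$\exc_G(\psi)\le\frac1N+18T^2\sqrt\eta\le19T^2\sqrt\eta$.
\end{proof}

\subsection{Putting It Together: Proof of Theorem~\ref{thm:main}}\label{sec:together}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Take the graph $G$ of Section~\ref{sec:graph}. The values of $N$, $W$, and $\Delta$ were computed above, and
Lemma~\ref{lem:expand} bounds $\lambda(G)$. Listing all ports, grouping them by hub, and tabulating the constraints takes time
$(LQ^{M+d})^{O(1)}$. Each edge of $G$ is a possible choice of the verifier, so Lemma~\ref{lem:complete} shows that
$\psi^\ini$ and $\psi^\tar$ satisfy $G$ and gives property~2. Property~3 follows from Lemma~\ref{lem:sound}, since
$19T^2\le(2d)^{\ce}$ for a universal constant $\ce\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
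In each part we choose parameters for Lemma~\ref{lem:main} such that
\begin{equation}\label{eq:goal}
(2d)^{\ce}\sqrt\eta<\eps .
\end{equation}
This gives the required bound on the excess, and hence soundness $\frac12+\eps$. It also gives
$\lambda(G)\le\eps\Delta$ and $N\ge Q\ge1/\eta\ge1/\eps$.

(a) Let $d=1$, so that $m=O(\log n)$. Let $\ell\ge8$ be the least power of two for which $\eta=\frac4{\ell-1}$ satisfies
\eqref{eq:goal}, and let $Q=\ell^2=O(\eps^{-4})$. Then $\eta\ge\frac2Q$. Use the code of Lemma~\ref{lem:AG}, for which
$M\le L\le Qm$. Since $Q$ is constant, the running time $(LQ^{M+1})^{O(1)}$ is polynomial in $n$. Both $W$ and $\Delta$ are
constants bounded by $Q^{O(1)}\le\eps^{-\ca}$, for a universal $\ca$.

(b) Let $d=\lfloor(\log n)^{\gamma/2}\rfloor$, so that $m=\Theta(\log n/\log\log n)$. Let $Q$ be a prime with
$Q=\Theta((\log n)^{2c+2\ce+2})$. Use the Reed--Solomon code, with $L=Q$, $M=2m-1$, and $\eta=\frac{2m+d}Q$. Then
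$\log N=\Theta(M\log Q)=\Theta(\log n)$, and the running time is polynomial in $n$. Furthermore,
\[
(2d)^{\ce}\sqrt\eta=O\bigl((\log n)^{\ce+\frac12-(c+\ce+1)}\bigr)=o\bigl((\log N)^{-c}\bigr),
\]
and both $\log W$ and $\log\Delta$ are $O(d\log Q)=o((\log N)^\gamma)$.

(c) Let $d=1$, and let $Q$ be a prime with $\log Q=\Theta((\log n)^{1/\gamma})$, found by exhaustive search. Use the
Reed--Solomon code with $\eta=\frac{2m+1}Q$. Then $\log N=\Theta((\log n)^{1+1/\gamma})$, and the running time is
quasi-polynomial in $n$. We have $\log Q=\Theta((\log N)^{1/(1+\gamma)})$ and $\frac1{1+\gamma}>1-\gamma$. So for large $n$,
\[
2^{\ce}\sqrt\eta\le Q^{-1/3}<2^{-(\log N)^{1-\gamma}}\qquad\text{and}\qquad W,\Delta\le Q^{O(1)}\le N .
\]
This completes the proof.
\end{proof}

\section{\PSPACE-hardness of Approximation for \prb{Maxmin $q$-CSP Reconfiguration}}

A bound on the excess says that almost every vertex has at most about half of its edges satisfied. Testing several edges at
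the same vertex therefore extends Theorem~\ref{thm:main} to every arity. The leading term $2^{1-q}$ below is optimal unless
$\NP=\PSPACE$ \cite{HO26}.

\begin{corollary}\label{cor:q}
For every constant $q\ge2$, \prb{Gap$_{1,2^{1-q}+\eps}$ $q$-CSP Reconfiguration} is \PSPACE-hard in each of the following
settings, even if every constraint involves $q$ distinct vertices:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\eps\in(0,\frac12)$ is any constant, and the alphabet size is at most $(3q^2/\eps)^{\ca}$;
\item $\eps=(\log N)^{-c}$, and the alphabet size is at most $2^{(\log N)^\gamma}$;
\item $\eps=2^{-(\log N)^{1-\gamma}}$, the alphabet size is at most $N$, and the reduction takes quasi-polynomial time.
\end{enumerate}
Here $c>0$ and $\gamma\in(0,1)$ are arbitrary constants.
\end{corollary}
\begin{proof}
Take an instance $G$ from Theorem~\ref{thm:main} with error $\eps_0\le\eps/(3q^2)$. For (a), use $\eps_0=\eps/(3q^2)$. For (b),
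use $c+1$ in place of $c$. For (c), use $\gamma/2$ in place of $\gamma$.

For each vertex $u$ and each ordered $(q-1)$-tuple of edges at $u$, with other ends $v_1,\dots,v_{q-1}$, create a constraint on
$(u,v_1,\dots,v_{q-1})$ that requires all these edges to be satisfied. Discard the constraints with a repeated vertex, and call
the result $G'$. By \eqref{eq:entry} and $N\ge1/\eps_0$, the discarded fraction is at most
$\binom q2\cdot2\eps_0\le q^2\eps_0\le\frac12$. Keep the alphabet, $\psi^\ini$, and $\psi^\tar$ unchanged.

An assignment that satisfies $G$ also satisfies $G'$, which gives completeness. In the \textsc{no} case, every reconfiguration
sequence contains some $\psi$ with $\exc_G(\psi)<\eps_0$. Since $y^{q-1}\le2^{1-q}+(q-1)(y-\frac12)_+$ for $y\in[0,1]$, we have
\[
\val_{G'}(\psi)\le\frac{\E_u[\val_G(\psi;u)^{q-1}]}{1-q^2\eps_0}
\le\frac{2^{1-q}+(q-1)\eps_0}{1-q^2\eps_0}<2^{1-q}+3q^2\eps_0\le2^{1-q}+\eps ,
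\]
which gives soundness.
\end{proof}

\section{\NP-membership for \prb{Maxmin 2-CSP Reconfiguration} Above One Half}

We finally show that the alphabet in Theorem~\ref{thm:main}(a) must grow at least linearly in $1/\eps$, unless $\NP=\PSPACE$.
Hirahara and Ohsaka \cite{HO26} used short reconfiguration sequences as \NP\ witnesses for soundness below $2^{1-q}$. For $q=2$,
such witnesses also exist slightly above $\frac12$. Switching vertices in a random order and setting aside those of high degree
are familiar from approximation algorithms for reconfiguration problems; see, e.g., \cite{GKMRW25,HO25}. The gain over $\frac12$
comes from a pigeonhole argument.

\begin{theorem}\label{thm:NP}
For every constant $W\ge2$, \prb{Gap$_{1,\frac12+\frac1{8W}}$ 2-CSP$_W$ Reconfiguration} is in \NP.
\end{theorem}

Let $G$ be any constraint graph with alphabet size $W$. Give each vertex $v$ the \emph{weight} $\deg(v)/(2|E|)$. Put $J=64W$ and
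$\zeta=1/(4J^3)$, and call a vertex \emph{heavy} if its weight exceeds $\zeta$. Two assignments are \emph{close} if the set on
which they agree contains all heavy vertices and has weight at least $\frac1{2W}$.

\begin{lemma}\label{lem:close}
Any two close satisfying assignments are joined by a reconfiguration sequence with at most $|V|$ steps and value at least
$\frac12+\frac1{8W}$.
\end{lemma}
\begin{proof}
Switch each vertex on which the assignments differ at an independent uniform time in $[0,1]$. Call an edge \emph{unsafe} if its
ends are two distinct such vertices. At least a $\frac1{2W}$-fraction of the edges touch the agreement set, and these are not
unsafe. An edge can be violated only if it is unsafe and exactly one of its ends has been switched. Let $X_s$ be the fraction of
edges in this situation at time $s$. Then
\[
\E X_s\le2s(1-s)\Bigl(1-\frac1{2W}\Bigr)\le\frac12-\frac1{4W}.
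\]
The ends of an unsafe edge are not heavy, so it shares an end with at most $4\zeta|E|$ edges, itself included. Hence
$\operatorname{Var}X_s\le4\zeta$. For $j\in[J]$, let $Y_j$ be the weight of the vertices switched during
$(\frac{j-1}J,\frac jJ]$. Then $\E Y_j\le\frac1J$ and $\operatorname{Var}Y_j\le\zeta$.

By Chebyshev's inequality, except with probability at most $J(\zeta J^2/4+\zeta J^2)<1$, all $j\in[J]$ satisfy
\[
X_{(j-1)/J}\le\frac12-\frac1{4W}+\frac4J\qquad\text{and}\qquad Y_j\le\frac2J .
\]
During the $j$th interval, $X_s$ exceeds $X_{(j-1)/J}$ by at most $2Y_j$. So for some choice of distinct switching times, we have
$X_s\le\frac12-\frac1{4W}+\frac8J=\frac12-\frac1{8W}$ for all $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NP}]
Consider $2W$ assignments that agree on the heavy vertices. At any vertex, a random pair of distinct members of this list receives
equal values with probability at least $\frac1{2W-1}$, by convexity. Averaging over the vertices by weight shows that some pair is
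close. There are at most $1/\zeta$ heavy vertices. Hence a family with no close pair has fewer than $2W\cdot W^{1/\zeta}$ members.

Now take a \textsc{yes} instance. Join two satisfying assignments if they are close or differ on one vertex. In the resulting graph,
$\psi^\ini$ and $\psi^\tar$ are connected. On a shortest path between them, the assignments in odd positions are pairwise
nonadjacent. So this path has at most $4W^{1+1/\zeta}$ members. By Lemma~\ref{lem:close}, it can be expanded into a reconfiguration
sequence of length $O_W(|V|)$ and value at least $\frac12+\frac1{8W}$. Such a sequence can be checked in polynomial time, and a
\textsc{no} instance has none.
\end{proof}

\begin{corollary}
Let $s^*(W)$ be the infimum of all $s$ for which \prb{Gap$_{1,s}$ 2-CSP$_W$ Reconfiguration} is \PSPACE-hard. If
$\NP\ne\PSPACE$, then for all sufficiently large $W$,
\[
\frac12+\frac1{8W}\ \le\ s^*(W)\ \le\ \frac12+W^{-1/\ca}.
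\]
\end{corollary}
\begin{proof}
The lower bound follows from Theorem~\ref{thm:NP}. For the upper bound, apply Theorem~\ref{thm:main}(a) with $\eps=W^{-1/\ca}$, and
enlarge the alphabet to size exactly $W$ by adding copies of an existing symbol.
\end{proof}

\end{document}
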